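\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Sp}{{\mathcal S}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\we}{\wedge}
\newcommand{\sub}{\subset}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\und}{\underline}
\newcommand{\Hom}{\operatorname{Hom}}
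\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\title{Constructibility of the logarithmic de Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the logarithmic de Rham complex of a divisor is constructible at the general points of its singular locus. We also show that every pre-Spencer free divisor is Spencer, and characterize Spencer surfaces.
\end{abstract}

\maketitle

\section{General divisors}

\subsection{Introduction}

Let $D$ be a reduced divisor in a complex manifold $X$ of dimension $n$. Recall (see \cite{S2}) that a meromorphic form $\om$ is {\it logarithmic} if $\om$ and $d\om$ have at most simple poles along $D$. Such forms make up the logarithmic de Rham complex $\Om^\bullet(\log D)$. For normal crossing divisors, and more generally for locally quasi-homogeneous free divisors, it computes the cohomology of $X\setminus D$ (see \cite{CNM} and the survey \cite{CMN}). This fails in general, and one can ask whether the complex is at least constructible.

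The question has been studied mostly for free divisors. Calder\'on-Moreno \cite{C} showed that in this case $\Om^\bullet(\log D)$ is the solution complex of the {\it logarithmic Spencer complex}
$$\Sp=\DD_X\ot_{\OO_X}{\bigwedge}^{-\bullet}\Der(-\log D),$$
and that it is perverse if $D$ is Koszul free. One says that $D$ is {\it pre-Spencer} \cite{N} if $\Sp$ is a resolution of $M_0=\DD_X/\DD_X\Der(-\log D)$, and {\it Spencer} \cite{CU} if in addition $M_0$ is holonomic. Calder\'on-Moreno and Narv\'aez-Macarro \cite{CN} proved that $D$ is Spencer if and only if $\Om^\bullet(\log D)$ is perverse, and found a free surface which is not Spencer. In \cite[Sec.\ 5]{CN} they posed the following problems.
\begin{enumerate}
\item Is $\Om^\bullet(\log D)$ constructible for every free divisor?
\item If $D$ is Spencer, is every integrable logarithmic connection admissible (see Sec.\ \ref{surf-sec})?
\item Find criteria, weaker than Koszul freeness, for a free divisor to be Spencer.
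\end{enumerate}
The last problem is also raised in \cite[Sec.\ 2.2]{T}. One more sufficient condition, local weak quasi-homogeneity, is given in \cite[Sec.\ 1.7]{N}.

We give a necessary and sufficient condition for constructibility at the general point of any component of $\Sing D$, without assuming freeness (see Theorem \ref{main-thm}). The transversal singularities have to be either analytically constant, or quasi-homogeneous with flat top Hodge bundle. This is a complete criterion when $\dim\Sing D\le 1$ (see Corollary \ref{curve-cor}). In particular, it solves problem (3) for $n=3$: a free surface is Spencer if and only if it is Euler-homogeneous outside a discrete set (see Theorem \ref{surf-thm}).

For free divisors of any dimension, we prove that constructibility, the Spencer property and the pre-Spencer property are all equivalent (see Theorem \ref{free-thm}). So the holonomicity condition in the definition of a Spencer divisor is redundant. For $n\le 4$ we show that, conversely, holonomicity of $M_0$ alone suffices. The answers to (1) and (2) are negative (see Examples \ref{nonhol-ex} and \ref{lines-ex}). In fact, for $n=3$ all local logarithmic connections are admissible only when $D$ is Koszul free. We do not obtain a geometric criterion on the deeper strata of a singular locus of dimension $\ge 2$.

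Some of the ingredients have appeared in related settings. Pym and Schedler \cite{PS} use induced $\DD$-modules to study finiteness of Poisson cohomology. The delta functions of Lemma \ref{delta-lem} are used at a single point by del Valle Rodr\'iguez \cite[Sec.\ 4]{dV1}. The reduction to weight zero by means of an Euler vector field is standard in the subject (see \cite{CNM}, \cite{HM}, \cite{BS}).

We proceed in the following order. In Sec.\ \ref{Dmod-sec} we attach a complex of $\DD$-modules to $D$, and in Sec.\ \ref{stalk-sec} we relate its holonomicity to the stalks of $\Om^\bullet(\log D)$. The criterion is proved in Sec.\ \ref{crit-sec}. We treat free divisors in Sec.\ \ref{free-sec} and free surfaces in Sec.\ \ref{surf-sec}. Examples are collected in Sec.\ \ref{ex-sec}.

\bigskip

\noindent
{\it Conventions}. We work in the analytic category, and $f$ denotes a reduced local equation of $D$. A vector field $\xi$ is logarithmic if $a_\xi:=\xi(f)/f$ is holomorphic. The divisor is free if the sheaf $\Der(-\log D)$ of such fields is locally free. If $\xi(p)=0$, then the linear part of $\xi$ is its action on $\mm_p/\mm_p^2$. We denote its trace by $\tr_p\xi$; it is equal to $(\dv\xi)(p)$. A general point is a point outside a nowhere dense closed analytic subset. A complex of $\DD$-modules is holonomic at $p$ if its cohomology modules are holonomic near $p$.

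\subsection{The associated complex of $\DD$-modules}\label{Dmod-sec}

We will use the following results on $\DD$-modules on a manifold of dimension $n$.

\begin{itemize}
\item[(D1)] A bounded complex with coherent cohomology is holonomic if and only if its solution complex is constructible (\cite{K1} and \cite[Ch.\ II, Thm.\ 4.1.5]{Meb}). By duality, the same holds for the de Rham complex.
\item[(D2)] If $M$ is coherent then $\und{\Ext}^n_\DD(M,\DD)$ is holonomic. If $M\neq 0$ is holonomic then $\und{\Ext}^j_\DD(M,\DD)$ is nonzero exactly for $j=n$ (see \cite{K3}).
\item[(D3)] If $M$ is holonomic then the spaces $\Tor_j^{\OO_p}(\C,M_p)$ are finite-dimensional (see \cite{K2}).
\item[(D4)] If $M$ is coherent, and holonomic outside a closed submanifold $i:Z\to X$, then there is an exact sequence $0\to i_+N\to M\to M'\to 0$ with $N$ a coherent $\DD_Z$-module and $M'$ holonomic (\cite[Thm.\ 3.1]{K2} together with Kashiwara's equivalence). Here $M$ is holonomic at $p\in Z$ if and only if $N$ is.
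\end{itemize}

Let $\LL=\Om^\bullet(\log D)\ot_{\OO}\DD$ be the induced complex of coherent right $\DD$-modules (see \cite{MS}), with the differential
$$\om\ot P\mapsto d\om\ot P+\sum_i dx_i\we\om\ot\pa_iP,$$
and set $\Sp=R\und{\Hom}_\DD(\LL,\DD)$. For free $D$ this is the logarithmic Spencer complex (see \cite[Sec.\ 1]{CN}). Let $\wh{\Om}^\bullet_p(\log D)$ denote the completion of the stalk of $\Om^\bullet(\log D)$ at $p$. Since $\DD_p$ and $\wh{\OO}_p$ are flat over $\OO_p$, we have
\begin{equation}\label{sol-eq}
\Om^\bullet(\log D)\simeq \LL\ot^L_\DD\OO\simeq R\und{\Hom}_\DD(\Sp,\OO),\qquad
\wh{\Om}^\bullet_p(\log D)\simeq R\Hom_{\DD_p}(\Sp_p,\wh{\OO}_p).
\end{equation}
Let $\Sigma=\Sigma(D)$ be the set of points where $\LL$ (equivalently, $\Sp$) is not holonomic. By (D1), $X\setminus\Sigma$ is the largest open set on which $\Om^\bullet(\log D)$ is constructible.

For $s\in\C$ we also consider the locally defined left module
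$$M_s=\DD\Big/\sum_{\xi\in\Der(-\log D)}\DD\,(\xi+sa_\xi).$$
Up to a local isomorphism, it does not depend on the choice of $f$.

\begin{lemma}\label{basic-lem}
(i) Assume $(X,D)=(X',D')\times\Delta$, where $\Delta$ is a polydisc. Then $\Sp_D\simeq\Sp_{D'}\boxtimes\OO_\Delta$ and $M_s(D)\simeq M_s(D')\boxtimes\OO_\Delta$. In particular, $\Sigma(D)=\Sigma(D')\times\Delta$.

\noindent
(ii) $\Sigma$ is a closed analytic subset of $\Sing D$ without isolated points.

\noindent
(iii) Locally, $\HH^n(\LL)$ is the right module obtained from $M_1$ by transposition.
\end{lemma}

\begin{proof}
(i) A form $\eta/f$ is logarithmic if and only if $df\we\eta$ is divisible by $f$. This condition is $\OO$-linear, so $\Om^\bullet(\log D)=\Om^\bullet(\log D')\boxtimes\Om^\bullet_\Delta$. Similarly, $\Der(-\log D)$ is generated by $\Der(-\log D')$ and the vector fields on $\Delta$. It remains to use the Spencer resolution of $\OO_\Delta$.

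\noindent
(ii) $\Sigma$ is the projection of the union of the components of dimension $>n$ of the characteristic variety of $\LL$. These are conic, so $\Sigma$ is analytic. It has no isolated points since the fibers of $T^*X$ have dimension $n$. Outside $D$ we have $\Sp\simeq\OO$, so $\Sigma\sub D$. Hence $\Sigma$ is empty for $n=1$, and by (i), it never contains a smooth point of $D$.

\noindent
(iii) The logarithmic $(n-1)$-forms are the forms $i_\xi(dx/f)$ with $\xi$ logarithmic, where $dx=dx_1\we\ldots\we dx_n$. The differential sends $i_\xi(dx/f)\ot 1$ to $(dx/f)\ot(\xi+\dv\xi-a_\xi)$, and the transpose of this operator is $-(\xi+a_\xi)$.
\end{proof}

\begin{lemma}\label{red-lem}
Let $Y(D)$ stand either for $\Sing D$ or for $\Sigma(D)$. Near a general point of any irreducible component of $Y(D)$, one has $(X,D)\simeq(X',D')\times\Delta$, where $Y(D')$ is smooth and all logarithmic vector fields of $D'$ vanish on $Y(D')$.
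\end{lemma}

\begin{proof}
Let $k(q)$ be the dimension of the subspace of $T_qX$ spanned by logarithmic vector fields. Take a smooth point $p$ of $Y(D)$ near which $k$ is constant on $Y(D)$. By \cite[(3.6)]{S2}, near $p$ there is a product decomposition with $\dim\Delta=k(p)$. We have $Y(D)=Y(D')\times\Delta$, and the function $k$ for $D'$ is zero on $Y(D')$.
\end{proof}

\begin{lemma}\label{delta-lem}
Let $Y\sub X$ be an irreducible analytic subset of positive dimension, and let $s\in\C$. Assume that
$$\xi(q)=0\quad\text{and}\quad \tr_q\xi=s\,a_\xi(q)$$
for every $q\in Y$ and every logarithmic germ $\xi$ at $q$. Then $M_s$ is not holonomic at any point of $Y$. This applies to every $s$ if all such germs vanish at $q$ and have nilpotent linear part.
\end{lemma}

\begin{proof}
Let $\delta_q$ be the generator of $\DD/\DD\mm_q$. If $\xi(q)=0$ then $\xi\delta_q=-(\tr_q\xi)\delta_q$. So our assumption gives a surjection $M_s\to\DD\delta_q$ for each $q\in Y$. Hence the characteristic variety of $M_s$ contains $T^*X|_Y$, which has dimension $>n$. For the last assertion, note that the initial form of $f$ at $q$ is an eigenvector of the linear part of $\xi$, with the eigenvalue $a_\xi(q)$. Thus, in the nilpotent case $\tr_q\xi=a_\xi(q)=0$.
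\end{proof}

\begin{lemma}\label{acyc-lem}
Let $P^{-n}\to\ldots\to P^0$ be a holonomic complex of locally free $\DD$-modules of finite rank on a manifold of dimension $n$. Then it is exact in negative degrees.
\end{lemma}

\begin{proof}
By (D2), we have $\und{\Ext}^n_\DD(\HH^{-j}(P),\DD)\simeq\HH^{n+j}\und{\Hom}_\DD(P,\DD)$. This is zero for $j>0$, so $\HH^{-j}(P)=0$.
\end{proof}

\subsection{Cohomology of the stalks}\label{stalk-sec}

The failure of holonomicity can be seen on the stalks, one degree at a time.

\begin{prop}\label{stalk-prop}
Assume that $\Sigma$ is a submanifold $Z$ of codimension $m$.

\noindent
(i) Locally on $Z$, the following holds for all $p$ outside a countable union of nowhere dense analytic subsets: $H^{m+j}(\wh{\Om}^\bullet_p(\log D))$ is infinite-dimensional if and only if $\HH^{-j}(\Sp)$ is not holonomic at $p$.

\noindent
(ii) If $\dim Z=1$, then for every $p\in Z$, the space $H^q(\Om^\bullet(\log D)_p)$ is infinite-dimensional if and only if $\HH^q(\LL)$ is not holonomic at $p$.
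\end{prop}

\begin{proof}
We work in the quotient of the category of vector spaces by the finite-dimensional ones.

\noindent
(i) The module $\wh{\OO}_p$ is the linear dual of $\DD_p/\mm_p\DD_p$. So by \eqref{sol-eq}, $\wh{\Om}^\bullet_p(\log D)$ is dual to $\C\ot^L_{\OO_p}\Sp_p$. Let $M$ be a cohomology module of $\Sp$, and let $N$ be as in (D4). If $Z=\{x_1=\ldots=x_m=0\}$ then $i_+N=N[\pa_1,\ldots,\pa_m]$. The Koszul homology of $x_1,\ldots,x_m$ on this module is $N$, placed in degree $m$. Using (D3), we get in the quotient category
$$\Tor_i^{\OO_{X,p}}(\C,M_p)\simeq\Tor_{i-m}^{\OO_{Z,p}}(\C,N_p).$$

Choose locally a good filtration on $N$. Each coherent $\OO_Z$-module $\gr_kN$ is locally free outside a nowhere dense analytic subset. If $p$ avoids all of these subsets then $N_p$ is free over $\OO_{Z,p}$. If its rank is finite then $N$ is holonomic at $p$, and the converse holds by (D3). Thus, $\Tor_i^{\OO_{X,p}}(\C,M_p)$ is infinite-dimensional exactly when $i=m$ and $M$ is not holonomic at $p$. The assertion now follows from the spectral sequence
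$$\Tor_i^{\OO_{X,p}}(\C,\HH^{-j}(\Sp)_p)\implies H_{i+j}(\C\ot^L_{\OO_p}\Sp_p),$$
which has a single nonzero column in the quotient category.

\noindent
(ii) Let $M=\HH^q(\LL)$, and again let $N$ be as in (D4). Since $\DD_{Z,p}$ is a Noetherian domain, $N_p$ has a free submodule, say of rank $k$, with torsion quotient. This quotient is holonomic because $\dim Z=1$. So $M$ is holonomic at $p$ if and only if $k=0$. By (D1), in the quotient category we have
$$\Tor_i^{\DD_{X,p}}(M_p,\OO_{X,p})\simeq\Tor_i^{\DD_{Z,p}}(N_p,\OO_{Z,p})\simeq\begin{cases}\OO_{Z,p}^k,& i=0,\\ 0,& i>0.\end{cases}$$
By \eqref{sol-eq}, this gives $H^q(\Om^\bullet(\log D)_p)\simeq\OO_{Z,p}^k$ in the same category.
\end{proof}

\subsection{The criterion along a component of the singular locus}\label{crit-sec}

Let $Z$ be an irreducible component of $\Sing D$, of dimension $r$ and codimension $m$. Note that $m\ge 2$. By a {\it chart along} $Z$ we mean coordinates $(x_1,\ldots,x_m,z_1,\ldots,z_r)$ on a polydisc around some point of $Z$, in which $\Sing D=Z=\{x=0\}$. We say that $D$ is {\it trivial along} $Z$ if in some such chart it has an equation independent of $z$.

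We call a chart {\it quasi-homogeneous} if $D$ has an equation $f$ in it with the following two properties:
\begin{itemize}
\item $f$ is a weighted homogeneous polynomial of degree $1$ in $x$, with coefficients holomorphic in $z$, for some positive rational weights $w_1,\ldots,w_m$;
\item each $f(\cdot,z)$ has an isolated critical point.
\end{itemize}
For such a chart we set $|w|=\sum w_i$ and consider the condition
\begin{equation}\tag{H}
b\cdot\frac{\pa f}{\pa z_j}\in\Bigl(\frac{\pa f}{\pa x_1},\ldots,\frac{\pa f}{\pa x_m}\Bigr)\ \text{ for all $j$ and all monomials $b(x)$ of weight $1-|w|$}.
\end{equation}
It always holds for $m=2$. Indeed, the top weight in the Jacobian ring is $m-2|w|$, while $b\cdot\pa f/\pa z_j$ has weight $2-|w|$.

\begin{theorem}\label{main-thm}
The following conditions are equivalent:

\noindent
(a) $\Om^\bullet(\log D)$ is constructible near some point of $Z$;

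\noindent
(b) $\Om^\bullet(\log D)$ is constructible near a general point of $Z$;

\noindent
(c) either $D$ is trivial along $Z$, or there is a quasi-homogeneous chart along $Z$ satisfying (H).

\noindent
If they hold then every quasi-homogeneous chart along $Z$ satisfies (H).
\end{theorem}

\begin{remark}
Let $Y_z$ be the hypersurface $f(\cdot,z)=0$ in the weighted projective space. By the theorem of Griffiths and Steenbrink (see \cite{St}), the parts of weights $1-|w|$ and $2-|w|$ of the Jacobian ring are the primitive parts of $H^{m-2,0}(Y_z)$ and $H^{m-3,1}(Y_z)$. So (H) says that the top Hodge bundle of the family $(Y_z)$ is preserved by the Gauss-Manin connection.
\end{remark}

The proof rests on two propositions. For the first one we need a version with parameters of K.~Saito's theorem \cite{S1} on quasi-homogeneous isolated singularities.

Recall (see \cite[Sec.\ 3]{S1}) that a formal vector field $\xi$ vanishing at $p$ has a semisimple part, which is diagonal in suitable formal coordinates. Every $\xi$-invariant ideal $J\sub\wh{\OO}_p$ is invariant under the semisimple part, and eigenvectors of the latter in $J/\mm_pJ$ lift to eigenvectors in $J$.

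\begin{lemma}\label{euler-lem}
Assume that $Z=\Sing D$ is smooth of positive dimension, that the Hessian of $f$ has constant rank on $Z$, and that all logarithmic vector fields vanish on $Z$. Let $\xi$ be a logarithmic germ at $p\in Z$.

\noindent
(i) If $a_\xi(p)=0$ then $\tr_p\xi=0$.

\noindent
(ii) If $a_\xi(p)\neq 0$ then there are coordinates $(x,z)$ at $p$, with $Z=\{x=0\}$, in which $f$ is weighted homogeneous of degree $1$ in $x$, with positive rational weights.
\end{lemma}

\begin{proof}
{\bf Step 1. Removing the quadratic part}.
By the splitting lemma, we can write
$$f=g(x,z)+u_1^2+\ldots+u_l^2,\qquad Z=\{x=u=0\},$$
where $l$ is the rank of the Hessian. Let $I$ be the ideal $(x)$ in $\C\{x,z\}$. Since the rank is constant on $Z$, we have $g\in I^3$. There is at least one variable $x_i$, since otherwise $g=0$ and $\pa/\pa z_1$ would be logarithmic. The common zero locus of $g$ and $dg$ is $\{x=0\}$.

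Let $\xi'$ be obtained from $\xi$ by dropping the terms with $\pa/\pa u_j$ and setting $u=0$. Then $\xi'$ vanishes on $Z$, and $\xi'(g)=a_\xi|_{u=0}\cdot g$. Set $a=a_\xi(p)$. Comparing the coefficients of $u_j^2$ in $\xi(f)=a_\xi f$, we get
\begin{equation}\label{trace-eq}
\tr_p\xi=\tr_p\xi'+la/2.
\end{equation}

\noindent
{\bf Step 2. The eigenvalues}.
Let $\la_i$ be the eigenvalues of $\xi'$ on $I/\mm_pI$. The other eigenvalues of its linear part are zero. We claim that all $\la_i$ vanish if $a=0$, and that they are rational numbers in $(0,1/2]$ if $a=1$. By \eqref{trace-eq}, this will prove (i).

In this step we work formally. Changing the coordinates and multiplying $g$ by a unit, we can assume that $x_i$, $z_j$ and $g$ are eigenvectors of the semisimple part of $\xi'$, with the eigenvalues $\la_i$, $0$ and $a$. The ideal generated by $g$ and its partial derivatives contains a power of $I$. So some partial derivative of $g$ is nonzero on the $x_i$-axis. Hence, for each $i$, the series $g$ contains a monomial $x_i^ky$, where $y$ is one of the coordinates. Here $k\ge 2$ since $g\in I^3$.

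Let $\ell:\C\to\Q$ be any $\Q$-linear map. Give $x_i$ the weight $v_i=\ell(\la_i)$ and $z_j$ the weight $0$. Then $g$ is homogeneous of weight $e=\ell(a)$. Suppose that $v_{\max}>0\ge v_{\min}$. Then all coordinates have weights between $v_{\min}$ and $v_{\max}$, and the above monomials give
$$2v_{\max}+v_{\min}\le e\le 2v_{\min}+v_{\max},$$
which is impossible. Applying this also to $-\ell$, we see that the $v_i$ are all positive, all negative, or all zero. The same monomials now show that $e$ has the same sign as the $v_i$, and that $|e|\ge 2|v_i|$. Thus, $\ell(a)=0$ implies $\ell(\la_i)=0$, so $\la_i\in\Q a$. If $a=1$, we take $\ell$ with $\ell(1)=1$ and get $0<\la_i\le 1/2$.

\noindent
{\bf Step 3. Convergent coordinates}.
To prove (ii), we replace $\xi$ by $\xi/a_\xi$ and set $E=\xi'$, so that $E(g)=g$. By Step 2, applied at all points of $Z$ near $p$, the eigenvalues $\la_i$ are rational at each of these points. Hence they are constant along $Z$.

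Since $\la_i>0$, there are a Hermitian norm and a constant $c>0$ such that near $p$ the flow $\phi_t$ of $-E$ satisfies $\frac{d}{dt}|x|\le -c|x|$ and $\frac{d}{dt}z=O(|x|)$. So a trajectory starting close to $p$ stays close to $p$ for all $t\ge 0$, and $|x\circ\phi_t|\le e^{-ct}|x|$. It follows that for real $\la<cN$, the operator $E-\la$ is bijective on $I^N$, with the inverse
$$h\mapsto\int_0^\infty e^{\la t}\,(h\circ\phi_t)\,dt.$$
In particular, $E$ is bijective on $I$. Adding to each $z_j$ an element of $I$, we can therefore assume that $E(z_j)=0$. Then $E$ is linear over $B=\C\{z\}$.

Fix $N\ge 2$ with $cN>1$. The $B$-modules $I/I^2$ and $\C\{x,z\}/I^N$ are free of finite rank. Since the eigenvalues are constant, they are direct sums of generalized eigenspaces of $E$. For $\la\le 1$, the generalized $\la$-eigenspace in $\C\{x,z\}$ maps bijectively onto the one in $\C\{x,z\}/I^N$. So we can choose the generators $x_i$ of $I$ to be generalized eigenvectors with the eigenvalues $\la_i$. Then the monomials in $x$ of degree $<N$ are generalized eigenvectors, and they form a $B$-basis of $\C\{x,z\}/I^N$. Hence the generalized $1$-eigenspace in $\C\{x,z\}$ is spanned over $B$ by monomials of weight $1$. It contains $g$, and it remains to give each $u_j$ the weight $1/2$.
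\end{proof}

\begin{prop}\label{dich-prop}
Assume that $D$ is not trivial along a component $Z$ of $\Sing D$.

\noindent
(i) For some $s$, the module $M_s$ is not holonomic at some point of $Z$.

\noindent
(ii) If there is no quasi-homogeneous chart along $Z$, then for every $s$, the module $M_s$ is not holonomic at a general point of $Z$. In particular, $Z\sub\Sigma$.
\end{prop}

\begin{proof}
We work near a general point of $Z$. By Lemmas \ref{red-lem} and \ref{basic-lem}(i), we can assume that the hypotheses of Lemma \ref{euler-lem} hold. The dimension of $Z$ remains positive because $D$ is not trivial along $Z$.

If all functions $a_\xi$ vanish on $Z$, then by Lemmas \ref{euler-lem}(i) and \ref{delta-lem}, no $M_s$ is holonomic at any point of $Z$. In this case $Z\sub\Sigma$ by Lemma \ref{basic-lem}(iii).

Otherwise, Lemma \ref{euler-lem}(ii) applies at some point. We can then view $f$ as a function on $\C^m\times U$, with $U$ open in $\C^r$, whose zero locus is smooth outside $0\times U$. By Sard's theorem, the projection of this smooth part to $U$ has a regular value $z_0$. By Euler's identity, all critical points of $f(\cdot,z_0)$ lie on its zero locus, so $0$ is the only one. The same is then true for $z$ near $z_0$, and we get a quasi-homogeneous chart. This proves (ii).

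Finally, in the second case let $E=\sum w_ix_i\pa/\pa x_i$. Applying Lemma \ref{euler-lem}(i) to $\xi-a_\xi(q)E$, we get $\tr_q\xi=|w|a_\xi(q)$ for all points $q$ of $Z$ in the chart. So $M_{|w|}$ is not holonomic by Lemma \ref{delta-lem}.
\end{proof}

\begin{prop}\label{qh-prop}
Consider a quasi-homogeneous chart along $Z$. If (H) holds then $\Om^\bullet(\log D)$ is constructible on the chart. Conversely, if it is constructible near one point of $Z$ in the chart, then (H) holds.
\end{prop}

\begin{proof}
We can assume that $X=\C^m\times U$ and $Z=0\times U$, with $U$ connected. Let $E=\sum w_ix_i\pa/\pa x_i$, and let $\Om^q_\la$ be the sheaf on $U$ of holomorphic $q$-forms $\eta$ with $L_E\eta=\la\eta$. Note that $\Om^q_0=\Om^q_U$.

\noindent
{\bf Step 1. Reduction to weight zero}.
Let $\eta/f$ be a logarithmic germ at a point of $Z$, so that $df\we\eta=f\zeta$. Expanding $\eta$ and $\zeta$ into homogeneous components, we get $df\we\eta_\la=f\zeta_\la$. The weights form a discrete set, so $\sum_{\la\neq 1}(\la-1)^{-1}\eta_\la/f$ is again a convergent logarithmic form. Thus, $\Om^\bullet(\log D)|_Z$ is the direct sum of $C=\ker L_E$ and a subcomplex on which $L_E$ is invertible. Since $L_E=di_E+i_Ed$, the second summand is acyclic.

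On $C$, the operators $i_E$ and $\frac{df}{f}\we$ have square zero and anticommute with $d$, and their anticommutator is the identity. So $C$ is the direct sum of their kernels, and $i_E$ maps the kernel of $\frac{df}{f}\we$ isomorphically onto $\ker i_E$. Hence
$$C\simeq A\oplus A[1],\qquad\text{where } A^q=\{\eta/f\ |\ \eta\in\Om^q_1,\ df\we\eta=0\}.$$

\noindent
{\bf Step 2. Koszul cohomology}.
Let $R=\OO_U[x]/(\pa f/\pa x_1,\ldots,\pa f/\pa x_m)$. The derivatives $\pa f/\pa x_i$ form a regular sequence in every fiber, so the graded pieces $R_\la$ are vector bundles on $U$. Set $F=R_{1-|w|}$. Since $m\ge 2$, each $\pa f/\pa x_i$ has weight $>1-|w|$, so the monomials of weight $1-|w|$ form a basis of $F$. Multiplication by $\sum_j(\pa f/\pa z_j)dz_j$ gives maps
$$\theta:\Om^j_U\ot F\to\Om^{j+1}_U\ot R_{2-|w|}.$$
Let $K^j$ be the kernel of this map. Then $K^r=\om_U\ot F$, and (H) means that $K^0=F$.

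Consider the complex of forms polynomial in $x$, with the differential $df\we$. Because the sequence $(\pa f/\pa x_i)$ is regular, taking the coefficient of $dx=dx_1\we\ldots\we dx_m$ gives a quasi-isomorphism from this complex to $(\Om^\bullet_U\ot R,\theta)[-m]$. We look at the cohomology in weight $1$. Since $R_{-|w|}=0$, we get exact sequences
\begin{equation}\label{AK-eq}
0\to\frac{df}{f}\we\Om_U^{q-1}\to A^q\to K^{q-m}\to 0.
\end{equation}
The terms on the left form a subcomplex of $A$, isomorphic to $\Om^\bullet_U[-1]$. Hence $d$ induces a differential on $K^\bullet$, which satisfies the Leibniz rule over $\Om^\bullet_U$.

If (H) holds then $K^\bullet=\Om^\bullet_U\ot F$ is the de Rham complex of an integrable connection. Then by \eqref{AK-eq} and Step 1, the cohomology sheaves of $\Om^\bullet(\log D)|_Z$ are local systems of finite rank. Since $D$ is smooth outside $Z$, this proves the first assertion.

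\noindent
{\bf Step 3. Periods}.
Now assume that $\Om^\bullet(\log D)$ is constructible near a point of $Z$. Since $\theta$ is a map of vector bundles, it suffices to show that $\rk K^0=\rk F$ on some nonempty open subset. So we may shrink $U$ freely.

Fix $z_0\in U$ and set $h=f(\cdot,z_0)$ and $H=H^m(\C^m\setminus h^{-1}(0),\C)$. For small $U$, integration over a basis of $m$-cycles in $\C^m\setminus h^{-1}(0)$ gives a morphism of complexes $A\to\Om^\bullet_U\ot H[-m]$. It depends only on the coefficient of $dx$. So it gives a morphism $K^\bullet\to\Om^\bullet_U\ot H$, induced by the $\OO_U$-linear map
$$P:F\to\OO_U\ot H:\ b\mapsto[b\,dx/f].$$

We claim that $P$ is injective on the fiber at $z_0$, and hence near $z_0$. Suppose that $b\,dx/h$ is exact as a $C^\infty$ form. It is invariant under the circle action defined by the weights, so it has an invariant primitive. By Cartan's formula, $i_E(b\,dx/h)$ is then exact. The restriction of this form to $h^{-1}(1)$ is $b\,dx/dh$. But when $b$ runs through a monomial basis of the Jacobian ring of $h$, the forms $b\,dx/dh$ give a basis of $H^{m-1}(h^{-1}(1),\C)$ (see \cite{B}, \cite{St}). Hence $b=0$, as claimed.

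\noindent
{\bf Step 4. Comparing the ranks}.
By Step 1 and \eqref{AK-eq}, after shrinking $U$ the complex $K^\bullet$ has locally constant cohomology of finite rank. We can also assume that all $K^j$ are vector bundles. By (D1), the induced complex $\KK=K^\bullet\ot_{\OO_U}\DD_U$ is holonomic. It lives in degrees $0,\ldots,r$, so by Lemma \ref{acyc-lem} its only cohomology is $\HH^r(\KK)$. Shrinking $U$ again, we get $\HH^r(\KK)\simeq\om_U\ot V$, where $V$ is a vector bundle with an integrable connection. Then $K^\bullet\simeq\KK\ot^L_{\DD_U}\OO_U$ is quasi-isomorphic to the de Rham complex of $V$. So $\HH^0(K^\bullet)$ is a local system of rank $\rk V$.

The map $P$ embeds $\HH^0(K^\bullet)$ into the constant sheaf $H$. Hence $\C$-linearly independent sections of $\HH^0(K^\bullet)$ are $\OO_U$-linearly independent in $K^0$, and $\rk V\le\rk K^0$.

On the other hand, $P$ gives a morphism $\KK\to\Om^\bullet_U\ot\DD_U\ot H$. Taking $\HH^r$, we obtain $\OO_U$-linear maps
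$$\om_U\ot F=K^r\to\HH^r(\KK)\to\om_U\ot H,$$
whose composition is the injective map $1\ot P$. Therefore $\rk F\le\rk V\le\rk K^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Since $\Sigma$ is analytic, both (a) and (b) mean that $Z\not\sub\Sigma$. If $D$ is trivial along $Z$, then in some chart it is the product of an isolated singularity with a polydisc, so $Z\not\sub\Sigma$ by Lemma \ref{basic-lem}(i),(ii). If we are given a quasi-homogeneous chart along $Z$, then by Proposition \ref{qh-prop}, $Z\not\sub\Sigma$ if and only if this chart satisfies (H). In the remaining case $Z\sub\Sigma$ by Proposition \ref{dich-prop}(ii).
\end{proof}

Since (H) is automatic for $m=2$, we get the following.

\begin{cor}\label{codim2-cor}
A component $Z$ of $\Sing D$ of codimension $2$ is contained in $\Sigma$ if and only if $D$ is not trivial along $Z$ and has no quasi-homogeneous chart along $Z$.
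\end{cor}

Recall that $D$ is {\it Euler-homogeneous} at $p$ if $\xi(f)=f$ for some germ $\xi$ and some reduced equation $f$ at $p$.

\begin{cor}\label{curve-cor}
Assume that $\dim\Sing D\le 1$. Then the following conditions are equivalent:

\noindent
(a) $\Om^\bullet(\log D)$ is constructible;

\noindent
(b) all of its stalks have finite-dimensional cohomology;

\noindent
(c) every irreducible curve in $\Sing D$ satisfies condition (c) of Theorem \ref{main-thm}.

\noindent
For $n=3$, they hold if and only if $D$ is Euler-homogeneous outside a discrete set.
\end{cor}

\begin{proof}
By Lemma \ref{basic-lem}(ii), $\Sigma$ is a union of one-dimensional components of $\Sing D$. So (a) is equivalent to (c) by Theorem \ref{main-thm}. Clearly, (a) implies (b). For the converse, apply Proposition \ref{stalk-prop}(ii) at a smooth point of $\Sigma$.

If a logarithmic vector field is nonzero at $p$, then $D$ has an equation $f$ independent of some coordinate $z$, and the equation $e^zf$ shows that $D$ is Euler-homogeneous at $p$. It follows that the locus where $D$ is not Euler-homogeneous is the common zero set of all logarithmic fields $\xi$ and all functions $a_\xi$. This is an analytic subset of $\Sing D$. It does not contain a curve along which $D$ is trivial or has a quasi-homogeneous chart. It contains every other curve in $\Sing D$, by the proof of Proposition \ref{dich-prop}. Now the last assertion follows from Corollary \ref{codim2-cor}.
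\end{proof}

\section{Free divisors and examples}

\subsection{Exactness of the Spencer complex}\label{free-sec}

\begin{theorem}\label{free-thm}
For a free divisor $D$ the following conditions are equivalent:

\noindent
(a) $\Om^\bullet(\log D)$ is constructible;

\noindent
(b) $\Om^\bullet(\log D)$ is perverse;

\noindent
(c) $D$ is Spencer;

\noindent
(d) $D$ is pre-Spencer.

\noindent
If $n\le 4$, they are also equivalent to

\noindent
(e) the module $M_0=\DD/\DD\Der(-\log D)$ is holonomic.
\end{theorem}

The equivalence of (b) and (c) is due to \cite{CN}. The main point is that (d) implies (c). For this we use an analog of the Gysin sequence of a circle bundle. It shows that, in the presence of a semisimple vector field, infinite-dimensional cohomology cannot occur in just one degree.

\begin{lemma}\label{gysin-lem}
Let $D$ be free. Assume that all logarithmic vector fields vanish at $p$, and that one of them has a non-nilpotent linear part. If $H^q(\wh{\Om}^\bullet_p(\log D))$ is infinite-dimensional for some $q$, then this happens for at least two values of $q$.
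\end{lemma}

\begin{proof}
Let $E\neq 0$ be the semisimple part of such a vector field. Choose formal coordinates in which $E$ is diagonal, and a formal equation $f$ of $D$ which is an eigenvector of $E$. By flatness, $\wh{\Om}^\bullet_p(\log D)$ consists of the formal forms $\eta/f$ with $df\we\eta$ divisible by $f$. This condition can be checked on each homogeneous component of $\eta$ separately. Hence the complex is the direct sum of $C=\ker L_E$ and a subcomplex on which $L_E$ is invertible. The latter is acyclic by Cartan's formula.

Let $\Theta$ be the completion of $\Der(-\log D)_p$, which is the module of all formal logarithmic vector fields. It is free, and $\wh{\Om}^q_p(\log D)={\bigwedge}^q\Theta^\vee$ by \cite[(1.8)]{S2}. Elements of $\mm_p\Theta$ have zero linear part, so $E$ is part of a basis of $\Theta$. Therefore $\wh{\Om}^\bullet_p(\log D)$ is exact with respect to $i_E$, and so is its direct summand $C$.

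On $C$, the operator $i_E$ anticommutes with $d$. So $C'=C\cap\ker i_E$ is a subcomplex, and we have an exact sequence of complexes
$$0\to C'\to C\xrightarrow{i_E}C'[-1]\to 0.$$
It gives the long exact sequence
$$\ldots\to H^{q-2}(C')\to H^q(C')\to H^q(C)\to H^{q-1}(C')\to H^{q+1}(C')\to\ldots$$
If $H^\bullet(C)$ is infinite-dimensional then so is $H^\bullet(C')$. Let $q_0$ and $q_1$ be the smallest and the largest degrees in which $H^\bullet(C')$ is infinite-dimensional. Then the sequence shows that both $H^{q_0}(C)$ and $H^{q_1+1}(C)$ are infinite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free-thm}]
Clearly, (b) implies (a). Since $\Sp$ is a complex of locally free modules in degrees $-n,\ldots,0$, (a) implies (c) by (D1) and Lemma \ref{acyc-lem}. By definition, (c) implies (d) and (e). It remains to show that $\Sigma$ is empty if (d) holds, or if (e) holds and $n\le 4$.

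Suppose that $\Sigma$ is not empty. Freeness is inherited by $D'$ from $D'\times\Delta$, and so are (d) and (e), by Lemma \ref{basic-lem}(i). Hence, by Lemma \ref{red-lem}, we can assume that $\Sigma$ is a connected submanifold $Z$ on which all logarithmic vector fields vanish. Let $m$ be its codimension. By Lemma \ref{basic-lem}(ii), we have $\dim Z>0$ and $m\ge 2$.

If (d) holds then $\HH^n(\LL)\simeq\und{\Ext}^n_\DD(M_0,\DD)$ is holonomic by (D2). So $M_1$ is holonomic by Lemma \ref{basic-lem}(iii). If (e) holds then $M_0$ is holonomic. The points of $Z$ at which all logarithmic vector fields have nilpotent linear part form an analytic subset, and in both cases it is discrete by Lemma \ref{delta-lem}. By Baire's theorem, we can choose $p\in Z$ outside this subset, such that the conclusion of Proposition \ref{stalk-prop}(i) holds at $p$.

Since $p\in\Sigma$, some cohomology module of $\Sp$ is not holonomic at $p$. By Proposition \ref{stalk-prop}(i) and Lemma \ref{gysin-lem}, there are then at least two values of $j$ for which $\HH^{-j}(\Sp)$ is not holonomic at $p$. They satisfy $0\le j\le n-m$. This contradicts (d).

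In case (e) these two values are positive, so $n-m\ge 2$. Since $n\le 4$, we get $m=2$, and $Z$ is a component of $\Sing D$. By Corollary \ref{codim2-cor}, $D$ is not trivial along $Z$ and has no quasi-homogeneous chart along $Z$. By Proposition \ref{dich-prop}(ii), $M_0$ is not holonomic, which contradicts (e).
\end{proof}

\subsection{Free surfaces}\label{surf-sec}

Let $D$ be free, and let $\DD(\log D)\sub\DD$ be the subring generated by $\OO$ and $\Der(-\log D)$. An integrable logarithmic connection is a left $\DD(\log D)$-module ${\mathcal E}$ which is locally free of finite rank over $\OO$. Following \cite{CN}, it is called {\it admissible} if $\DD\ot^L_{\DD(\log D)}{\mathcal E}$ is a holonomic module placed in degree $0$. Thus, $D$ is Spencer if and only if $\OO$ is admissible.

\begin{theorem}\label{surf-thm}
Let $D$ be a free divisor in a manifold of dimension $3$. Then

\noindent
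(i) $D$ is Spencer if and only if it is Euler-homogeneous outside a discrete set;

\noindent
(ii) all integrable logarithmic connections on all open subsets of $X$ are admissible if and only if $D$ is Koszul free.
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{free-thm} and Corollary \ref{curve-cor}.

In (ii), the ``if'' part is \cite[Prop.\ 1.2.3]{CN}. For $n=3$, a free divisor is Koszul free if and only if the common zero set of its logarithmic vector fields is discrete (see \cite[Thm.\ 3.6]{dV2}). So if $D$ is not Koszul free, then $\Sing D$ contains a curve along which $D$ is not trivial. By Proposition \ref{dich-prop}(i), some $M_s$ is not holonomic. But $M_s\simeq\DD\ot_{\DD(\log D)}\OO f^{-s}$, so the connection $\OO f^{-s}$ of rank one is not admissible.
\end{proof}

\begin{remark}
By \cite[Thm.\ 3.6]{dV2}, the condition in (i) means that $D$ is weakly Koszul free. So for $n=3$, Spencer divisors and weakly Koszul free divisors are the same.
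\end{remark}

\subsection{Examples}\label{ex-sec}

\begin{example}\label{nonhol-ex}
Let $f=(xz+y)g$, where $g=x^4+y^5+xy^4$. This is the non-Spencer free divisor of \cite[Sec.\ 5]{CN}, so its logarithmic de Rham complex is not constructible already by Lemma \ref{acyc-lem} and (D1). We can also see this directly.

Let $\xi=\alpha\pa_x+\beta\pa_y+\gamma\pa_z$ be logarithmic near a point of the $z$-axis. The logarithmic vector fields of the plane curve $g=0$ have no constant or linear terms (see the basis in \cite[Rem.\ 3.2]{dV2}). Hence $\alpha,\beta\in(x,y)^2$. Since $z\alpha+\beta+x\gamma$ is divisible by $xz+y$, we get $\gamma\in(x,y)$. So $\xi$ vanishes on the $z$-axis and has nilpotent linear part there.

By Lemma \ref{delta-lem}, none of the modules $M_s$ is holonomic. For $s=0$ this corrects an assertion in \cite[Sec.\ 2.3]{DSSWW}. By Lemma \ref{basic-lem}(iii) and Proposition \ref{stalk-prop}(ii), the space $H^3(\Om^\bullet(\log D)_p)$ is infinite-dimensional for a general point $p$ of the $z$-axis.
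\end{example}

\begin{example}\label{lines-ex}
Let $f=xy(x+y)(x+yz)$. This divisor is free and Spencer (see \cite[Rem.\ 4.2.4]{C}). It is not trivial along the $z$-axis, since the cross-ratio of the four lines varies. Here $|w|=1/2$, so the proof of Proposition \ref{dich-prop} shows that $M_{1/2}$ is not holonomic. Thus, the connection $\OO f^{-1/2}$ is not admissible.
\end{example}

\begin{example}
Let $f(x,z)$ define a family of smooth hypersurfaces of degree $d$ in ${\mathbb P}^{m-1}$, and assume that $D=\{f=0\}$ is not trivial along $Z=\{x=0\}$. We claim that $\Om^\bullet(\log D)$ is constructible if and only if $m=2$ or $d<m$.

In these two cases (H) is automatic. Now let $d\ge m\ge 3$. Some derivative $\pa f/\pa z_j$ is nonzero in the Jacobian ring of $f(\cdot,z)$ for general $z$, since otherwise the logarithmic vector fields would span the tangent spaces of $Z$. This ring is Gorenstein with the socle in degree $m(d-2)$. So some monomial of degree $m(d-2)-d\ge d-m$ does not annihilate $\pa f/\pa z_j$. Any monomial of degree $d-m$ dividing it violates (H).

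For instance, the divisor $x_1^3+x_2^3+x_3^3+zx_1x_2x_3=0$ in $\C^4$ is Euler-homogeneous, but by Proposition \ref{stalk-prop}(ii), the stalk of its logarithmic de Rham complex at the origin has infinite-dimensional cohomology.
\end{example}

\end{document}
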